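\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the density of the direction measure of a subset of $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $E\subset\mathbb{R}^d$, $d\ge 2$, let $\mathcal{D}(E)$ be the set of unit vectors pointing from one point of $E$ to another. A theorem of Iosevich, Mourgoglou and Senger says that $\mathcal{D}(E)$ has positive surface measure when the Hausdorff dimension of $E$ exceeds $d-1$, and gives a maximal estimate for the natural measure on $\mathcal{D}(E)$. We give a short proof of the whole theorem. The density of that measure is an explicit superposition of plane waves with a single profile, and the maximal estimate follows from the decay of the profile and of its derivative. We also show that the exponent in the maximal estimate is sharp, and deduce a lower bound for the number of separated directions determined by a finite set of bounded energy.
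\end{abstract}

\maketitle

\section{Introduction}

Many questions of Erd\H{o}s type ask how few distances, angles or directions a finite set of points can determine; see \cite{BMP05}. Each has a continuous counterpart, in which Hausdorff dimension takes the place of cardinality and one asks for a set of configurations of positive measure. The model case is Falconer's distance problem \cite{Fal85}, a solution of which was recently announced in \cite{OAI26}.

This paper is about directions. Sharp bounds for finite sets are due to Ungar \cite{U82} in the plane and to Pach, Pinchasi and Sharir \cite{PPS07} in three dimensions. In the continuous setting, Iosevich, Mourgoglou and Senger \cite{IMS12} showed that a set of dimension greater than $d-1$ determines a set of directions of positive measure, and estimated how fast the averages of the direction measure over small caps converge. Our purpose is to give a simple proof of their theorem.

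\begin{definition}
The direction set of $E\subset\mathbb{R}^d$, $d\ge2$, is
$$\mathcal{D}(E)=\left\{\frac{x-y}{|x-y|}: x,y\in E,\ x\ne y\right\}\subset S^{d-1}.$$
For $0<s\le d$, a \emph{measure of exponent $s$ on $E$} is a Borel probability measure $\mu$, with compact support contained in $E$, such that for some constant $A$,
\begin{equation}\label{exponent}
\mu\times\mu\,\{(x,y):|x-y|\le r\}\le Ar^s\qquad\text{for all } r>0.
\end{equation}
\end{definition}

Condition \eqref{exponent} follows from the Frostman condition $\mu(B(x,r))\le Ar^s$, and also from the energy condition $\iint|x-y|^{-s}d\mu(x)d\mu(y)\le A$. By Frostman's lemma (\cite[Theorem 8.8]{M95}), a Borel set of Hausdorff dimension greater than $s$ contains the compact support of a probability measure satisfying the first of these for some $A$.

We write $\sigma$, or $d\omega$, for surface measure on $S^{d-1}$, and $\kappa$ for the volume of the unit ball in $\mathbb{R}^{d-1}$. For $\omega\in S^{d-1}$, $B(\omega,\epsilon)$ is the cap $\{\omega'\in S^{d-1}:|\omega-\omega'|<\epsilon\}$. The notation $X\lesssim Y$ means $X\le CY$, where $C$ depends only on $d$, $s$, $A$ and the diameter of the support of $\mu$, and $X\approx Y$ means $X\lesssim Y\lesssim X$.

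The main result is the following form of \cite[Theorem 1.2]{IMS12}.

\begin{theorem}\label{main}
Let $d\ge2$ and $d-1<s\le d$, and let $\mu$ be a measure of exponent $s$ on $E\subset\mathbb{R}^d$. For $\Theta\in O(d)$, define a probability measure $\nu^\Theta$ on $\mathcal{D}(\Theta E)$ by
$$\int h\,d\nu^\Theta=\iint h\left(\frac{\Theta x-\Theta y}{|x-y|}\right)d\mu(x)\,d\mu(y),$$
and put $\nu^\Theta_\epsilon(\omega)=\epsilon^{-(d-1)}\nu^\Theta(B(\omega,\epsilon))$. Then $\nu^\Theta$ has a density $f^\Theta$ with respect to $\sigma$. With $M^\Theta=\kappa f^\Theta$ we have
$$\nu^\Theta_\epsilon(\omega)=M^\Theta(\omega)+R^\Theta_\epsilon(\omega),$$
where, for every $\Theta\in O(d)$ and every $c>0$,
\begin{equation}\label{maximal}
\int\sup_{0<\epsilon<c}|R^\Theta_\epsilon(\omega)|\,d\omega\lesssim c^{\,s-(d-1)}
\end{equation}
and
\begin{equation}\label{mass}
\int M^\Theta(\omega)\,d\omega=\kappa .
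\end{equation}
In particular, every Borel set $E\subset\mathbb{R}^d$ of Hausdorff dimension greater than $d-1$ satisfies
\begin{equation}\label{positive}
\sigma(\mathcal{D}(E))>0.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{IMS12} the main term is bounded above for every $\Theta$ and below for some $\Theta_0$. The identity \eqref{mass} contains both bounds. The argument there takes place in the unit cube, with $s$ the dimension of $E$, and uses both the Frostman condition and the energy condition with this exponent. Here either condition suffices, and the cases $s=\dim_H E$ and $s=d$ are included. A set need not carry a measure whose exponent equals its dimension, and Subsection \ref{sharpness} shows that it is the exponent of $\mu$ that governs the rate in \eqref{maximal}.
\end{remark}

\begin{remark}
The conclusion \eqref{positive} has other proofs. Mattila observed that it follows from the slicing theorem \cite[Theorem 10.11]{M95}, which in the plane goes back to Marstrand \cite{Mar54}. It also follows from the stronger results on radial projections of Mattila and Orponen \cite{MO16} and of Orponen \cite{O19}. These works do not address \eqref{maximal}, and the only earlier argument for that estimate known to us is the one in \cite{IMS12}. It extracts two separated pieces of $E$ by a stopping time, passes to slope coordinates, splits frequency space into sectors, and selects a rotation for which the main term is large. It then recovers the density through the Lebesgue decomposition. The proof below needs none of these steps, and no projection or slicing theorem. We write the density down at the start, so that \eqref{mass} says only that $\nu^\Theta$ is a probability measure.
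\end{remark}

\begin{remark}
The model for our approach is the treatment of distance sets by Mattila and Sj\"olin \cite{MS99} and by Iosevich, Mourgoglou and Taylor \cite{IMT12}. There the density is the integral of $|\widehat\mu|^2$ against the Fourier transform of a sphere, and in \cite{IMT12} its H\"older continuity comes from bounds on that kernel and its derivative. We replace the sphere by a segment. The new kernel does not decay in directions orthogonal to the segment, but averaging over the direction of the segment gains a factor $|\xi|^{-1}$. This is the gain in Kaufman's proof of the projection theorem \cite{K68}, and it appears in \cite{IMS12} as a Jacobian. Polar coordinates are used in a related way in \cite[Lemma 3.1]{O19}, and the two-point inequality \eqref{twopoint} is of the kind familiar from Haj\l asz's work on Sobolev spaces \cite{H96}.
\end{remark}

\subsection{Sharpness of the main result}\label{sharpness}
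A hyperplane shows that \eqref{positive} can fail in dimension $d-1$. Simon and Solomyak \cite{SiSo06} found self-similar examples in the plane, while Orponen and Sahlsten \cite{OS11} proved \eqref{positive} for $(d-1)$-rectifiable sets of positive $\mathcal{H}^{d-1}$ measure that do not lie in a hyperplane.

The exponent in \eqref{maximal} is sharp for each $s\in(d-1,d)$, even without the supremum. Put $\alpha=s-(d-1)$. Let $m$ be the natural measure on a self-similar Cantor set of dimension $\alpha$ in $[0,1]$, so that intervals of length $r\le1$ centered on this set have measure $\approx r^\alpha$. The product $\mu$ of Lebesgue measure on $[0,1]^{d-1}$ with $m$ satisfies the Frostman condition with exponent $s$. Take $\Theta$ to be the identity and omit it from the notation.

Let $S_\delta=\{\omega:|\omega_d|\le\delta\}$, where $0<\delta\le1$. For $x,y\in[0,1]^d$, the direction of $x-y$ lies in $S_\delta$ if $|x_1-y_1|\ge\frac12$ and $|x_d-y_d|\le\frac\delta2$, and only if $|x_d-y_d|\le\sqrt d\,\delta$. Hence $\nu(S_\delta)\approx\delta^\alpha$. If $\delta\le\epsilon\le\frac12$, then $\sigma(S_\delta\cap B(\omega,\epsilon))$ is $O(\delta\epsilon^{d-2})$ and vanishes for $\omega\notin S_{2\epsilon}$. Fubini's theorem gives $\int_{S_\delta}\nu_\epsilon\,d\omega\lesssim(\delta/\epsilon)\,\nu(S_{2\epsilon})$, and so, with positive constants $C_1$ and $C_2$,
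$$\int|R_\epsilon|\,d\omega\ \ge\ \kappa\,\nu(S_\delta)-\int_{S_\delta}\nu_\epsilon\,d\omega\ \ge\ C_1\delta^\alpha-C_2\,\delta\,\epsilon^{\alpha-1}.$$
Taking $\delta$ to be a small fixed multiple of $\epsilon$, we get $\int|R_\epsilon|\,d\omega\gtrsim\epsilon^{\alpha}$. No other main term does better, since $\nu_\epsilon\to M$ in $L^1$. Note also that $\mu$ is a Frostman measure on $E=[0,1]^d$, so $s$ cannot be replaced by $\dim_H E$ regardless of $\mu$.

\subsection{Structure of the paper}
Section \ref{proofsection} contains the proof of Theorem \ref{main}. Section \ref{discrete} applies the theorem to finite sets.

\section{Proof of Theorem \ref{main}}\label{proofsection}

Rotating $\mu$ preserves the hypotheses, so we take $\Theta$ to be the identity and drop it from the notation. Dilating $\mu$ does not change $\nu$, so we may assume that the support of $\mu$ has diameter at most $1$. Put $\alpha=s-(d-1)\in(0,1]$.

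Let $\lambda$ be the image of $\mu\times\mu$ under $(x,y)\mapsto x-y$. It is supported in the closed unit ball, and $\lambda\{|z|\le r\}\le Ar^s$; in particular $\lambda\{0\}=0$. Its Fourier transform is $|\widehat\mu|^2$, where $\widehat\mu(\xi)=\int e^{-2\pi ix\cdot\xi}d\mu(x)$. With $g_u(z)=u^{-d}e^{-\pi|z|^2/u^2}$, $u>0$, Fourier inversion gives
\begin{equation}\label{inversion}
\lambda*g_u(z)=\int|\widehat\mu(\xi)|^2\,e^{-\pi u^2|\xi|^2}\,e^{2\pi iz\cdot\xi}\,d\xi .
\end{equation}
We use this identity twice: at $z=0$ to bound $\widehat\mu$, and along rays to find the density of $\nu$. The first step is a standard energy estimate.

\begin{lemma}\label{energy}
For every $\delta>0$,
$$\int|\widehat\mu(\xi)|^2\min\left(\delta,|\xi|^{-1}\right)d\xi\lesssim\delta^\alpha .$$
\end{lemma}

\begin{proof}
By \eqref{inversion} at $z=0$,
$$\int|\widehat\mu(\xi)|^2e^{-\pi u^2|\xi|^2}d\xi=\int g_u\,d\lambda=u^{-d}\int_0^\infty2\pi te^{-\pi t^2}\,\lambda\{|z|\le ut\}\,dt\lesssim u^{s-d}=u^{\alpha-1}.$$
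Integrate over $0<u<\delta$, and note that $\int_0^\delta e^{-\pi u^2|\xi|^2}du\ge e^{-\pi}\min(\delta,|\xi|^{-1})$.
\end{proof}

Fix $\eta\in C_0^\infty(\mathbb{R})$ equal to $1$ on $[0,1]$, and define
$$k(t)=\int_0^\infty e^{2\pi irt}\,\eta(r)\,r^{d-1}\,dr,\qquad w(t)=(1+|t|)^{-2}.$$
Since $d\ge2$, the amplitudes $\eta(r)r^{d-1}$ and $\eta(r)r^{d}$ vanish at $r=0$. Two integrations by parts therefore give
\begin{equation}\label{decay}
|k(t)|+|k'(t)|\lesssim w(t).
\end{equation}
The band $\{\omega:|\xi\cdot\omega|\le t\}$ has measure $\lesssim\min(1,t/|\xi|)$, so
\begin{equation}\label{band}
\int w(\xi\cdot\omega)\,d\omega=\int_0^\infty\frac{2\,\sigma\{\omega:|\xi\cdot\omega|\le t\}}{(1+t)^3}\,dt\lesssim\min\left(1,|\xi|^{-1}\right).
\end{equation}

\begin{lemma}\label{density}
The integral
$$f(\omega)=\int|\widehat\mu(\xi)|^2\,k(\xi\cdot\omega)\,d\xi$$
converges absolutely for almost every $\omega$, and $d\nu=f\,d\omega$.
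\end{lemma}

\begin{proof}
By \eqref{decay}, \eqref{band} and Lemma \ref{energy} with $\delta=1$, the integrand is integrable in $(\xi,\omega)$. Let $h$ be continuous on $S^{d-1}$, and put $H(z)=h(z/|z|)\,\eta(|z|)$ for $z\neq0$. Multiply \eqref{inversion} by $H(z)$ and integrate in $z$, using polar coordinates $z=r\omega$ on the right. This gives
$$\int H*g_u\,d\lambda=\iint h(\omega)\,|\widehat\mu(\xi)|^2\,k(\xi\cdot\omega)\,e^{-\pi u^2|\xi|^2}\,d\xi\,d\omega .$$
Let $u\to0$ and apply dominated convergence on both sides. The right side tends to $\int hf\,d\omega$. Since $H$ is bounded and is continuous away from the $\lambda$-null set $\{0\}$, the left side tends to $\int H\,d\lambda=\int h\,d\nu$.
\end{proof}

Thus $f\ge0$ almost everywhere and $\int f\,d\omega=1$, which is \eqref{mass}. The set $\mathcal{D}(\operatorname{supp}\mu)\subset\mathcal{D}(E)$ is a countable union of compact sets and has full $\nu$-measure, so it has positive surface measure. Together with Frostman's lemma, this proves \eqref{positive}.

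It remains to prove \eqref{maximal}. For $\delta>0$, set
$$F_\delta(\omega)=\int|\widehat\mu(\xi)|^2\min(1,\delta|\xi|)\,w(\xi\cdot\omega)\,d\xi .$$
By \eqref{band} and Lemma \ref{energy},
\begin{equation}\label{Fbound}
\int F_\delta(\omega)\,d\omega\lesssim\int|\widehat\mu(\xi)|^2\min\left(|\xi|^{-1},\delta\right)d\xi\lesssim\delta^\alpha .
\end{equation}
From \eqref{decay}, by the triangle inequality if $|a-b|\ge1$ and by integrating $k'$ otherwise,
$$|k(a)-k(b)|\lesssim\min(1,|a-b|)\,\big(w(a)+w(b)\big).$$
Take $a=\xi\cdot\omega$ and $b=\xi\cdot\omega'$, and integrate against $|\widehat\mu(\xi)|^2d\xi$. For $\omega$ and $\omega'$ outside the null set of Lemma \ref{density}, we obtain
\begin{equation}\label{twopoint}
|f(\omega)-f(\omega')|\lesssim F_\delta(\omega)+F_\delta(\omega')\qquad\text{whenever }|\omega-\omega'|\le\delta .
\end{equation}

Now write
$$R_\epsilon(\omega)=\frac1{\epsilon^{d-1}}\int_{B(\omega,\epsilon)}\big(f(\omega')-f(\omega)\big)\,d\omega'+\left(\frac{\sigma(B(\omega,\epsilon))}{\epsilon^{d-1}}-\kappa\right)f(\omega).$$
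This is continuous in $\epsilon$, so suprema in $\epsilon$ are measurable. The coefficient of $f(\omega)$ in the last term is $O(\min(1,\epsilon))$, and hence $O(\epsilon^\alpha)$. By \eqref{twopoint}, for almost every $\omega$,
$$\sup_{\delta/2\le\epsilon<\delta}|R_\epsilon(\omega)|\lesssim F_\delta(\omega)+\frac1{\delta^{d-1}}\int_{B(\omega,\delta)}F_\delta(\omega')\,d\omega'+\delta^\alpha f(\omega).$$
By \eqref{Fbound} and Fubini's theorem, each term on the right has integral $\lesssim\delta^\alpha$. Summing over $\delta=2^{-j}c$, $j\ge0$, we conclude that
$$\int\sup_{0<\epsilon<c}|R_\epsilon(\omega)|\,d\omega\lesssim\sum_{j\ge0}(2^{-j}c)^\alpha\lesssim c^{\,s-(d-1)}.$$
This completes the proof of Theorem \ref{main}. \qed

\section{A connection with the discrete problem}\label{discrete}

The constants in Theorem \ref{main} are uniform, so the theorem can be applied to thickened finite sets, as in \cite{IRU07} and \cite[Section 3]{IMS12}. The hypothesis below is the energy condition in the definition of an $s$-adaptable set in \cite{IMS12}, and the count is the one obtained there.

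\begin{theorem}
Let $d\ge2$ and $d-1<s\le d$. Suppose that $P\subset[0,1]^d$ has $n\ge2$ points and
$$n^{-2}\sum_{p\ne p'\in P}|p-p'|^{-s}\le A .$$
Then $\mathcal{D}(P)$ contains an $n^{-1/s}$-separated set with $\gtrsim n^{(d-1)/s}$ elements, where the constant depends only on $d$, $s$ and $A$.
\end{theorem}

\begin{proof}
Put $\rho=n^{-1/s}$. Choose $p$ uniformly from $P$, and then $x$ uniformly from the ball of radius $\rho$ about $p$. Let $\mu$ be the law of $x$, and let $(p',y)$ be an independent copy of $(p,x)$. By hypothesis,
\begin{equation}\label{pairs}
\mathbb{P}(|p-p'|\le r)\le n^{-1}+Ar^s=\rho^s+Ar^s .
\end{equation}
The event $|x-y|\le r$ forces $|p-p'|\le3\max(r,\rho)$, and its conditional probability given $p$, $p'$ and $y$ is at most $(r/\rho)^d$. Its probability is therefore $\lesssim r^s$ if $r\ge\rho$, and $\lesssim(r/\rho)^d\rho^s\le r^s$ if $r<\rho$. So $\mu$ has exponent $s$, with a constant independent of $n$.

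Let $b=(4A)^{-1/s}$. By \eqref{pairs}, $|p-p'|>b$ with probability at least $\frac14$, and then the directions of $x-y$ and $p-p'$ differ by at most $4\rho/b$. Let $\mathcal{D}'$ be a maximal $\rho$-separated subset of $\mathcal{D}(P)$, and let $N$ be its closed $(1+4/b)\rho$-neighborhood in the sphere. Then $\nu(N)\ge\frac14$. Since $\nu_\epsilon\le\epsilon^{-(d-1)}$, Theorem \ref{main} gives
$$\frac\kappa4\le\int_NM\,d\omega\le\epsilon^{-(d-1)}\sigma(N)+C\epsilon^{\,s-(d-1)}$$
for every $\epsilon>0$. Taking $\epsilon$ to be a small constant, we obtain $1\lesssim\sigma(N)\lesssim\rho^{d-1}\,\#\mathcal{D}'$.
\end{proof}

\end{document}
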